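\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{cor2}{Corollary 2}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\pr}{pr}

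\title{A short proof of the Imai--Koskivirta formula\\
for global sections on the stack of $G$-zips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Imai and Koskivirta expressed the global sections of an automorphic vector
bundle on the stack of $G$-zips through a generalized Brylinski--Kostant
filtration. Their proof rests on the Pink--Wedhorn--Ziegler classification of
the orbits of the zip group. We prove the same formula, for every cocharacter
and every representation, without any result from the theory of zip strata.
The classification is replaced by a tangent space computation and a short
argument with characters.
\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive $\FF_q$-group, and let $\mu$ be a cocharacter
of $G$ over $k=\overline{\FF}_q$. Extending work of Moonen--Wedhorn
(\cite{MW}), Pink--Wedhorn--Ziegler (\cite{PWZ11}, \cite{PWZ15}) attached to
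these data a stack $\GZip^\mu=[E\backslash G_k]$, where $E$ is a subgroup of a
product $P\times Q$ of two parabolics. Each representation $(V,\rho)$ of $P$
defines an automorphic vector bundle $\Vcal(\rho)$ on this stack. By a theorem
of Zhang (\cite{Zha}), Hodge-type Shimura varieties at primes of good
reduction have special fibers which map smoothly to such stacks. Sections of
$\Vcal(\rho)$ therefore give automorphic forms modulo $p$.

Koskivirta (\cite{Kos19}) computed these sections for split groups and
representations induced from characters of a Borel subgroup. The general case
is the following main theorem of Imai--Koskivirta
(\cite[Theorem 3.4.1]{IK}). In the statement, $L_\varphi$ is the stabilizer
scheme of $1$ in $E$, and $\Delta^P$ is the set of simple roots not belonging
to the Levi subgroup $L$ of $P$. The filtration and its parameters are recalled
in \S\ref{sec-curves} and \S\ref{sec-BK}.

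\begin{thm1}[Theorem \ref{thm-main}]
Every finite-dimensional algebraic representation $(V,\rho)$ of $P$ satisfies
\[
H^0(\GZip^\mu,\Vcal(\rho))=V^{L_\varphi}\cap\bigcap_{\alpha\in\Delta^P}\
\bigoplus_{[\nu]\in X^*(T)/\Lambda_{\Xi_\alpha,\br_\alpha}}
\Fil^{\Xi_\alpha,\ba_\alpha,\br_\alpha}_{\delta_\alpha}V_{[\nu]}.
\]
\end{thm1}

For a rational parabolic, only the usual Brylinski--Kostant filtration of the
weight spaces is involved (\cite[Theorem 1]{IK}). Below, $\wp$ is the Lang map
of the maximal torus $T$.

\begin{cor2}[Corollary \ref{cor-Fq}]
If $P$ is defined over $\FF_q$, then
\[
H^0(\GZip^\mu,\Vcal(\rho))=V^{L(\FF_q)}\cap
\bigoplus_{\nu\in X^*(T)}\Fil^P_{(\wp^*)^{-1}(\nu)}V_\nu .
\]
\end{cor2}

The later papers \cite{GIK} and \cite{Kos24} quote Theorem 1 from \cite{IK},
and we know of no other proof. The geometric input is the following statement.
\begin{itemize}
\item[$(*)$] The orbit $E\cdot1$ is open in $G_k$, and every prime divisor in
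its complement is the closure of the orbit of a simple reflection $s_\alpha$
with $\alpha\in\Delta^P$.
\end{itemize}
In \cite{IK} this is extracted from the parametrization of all $E$-orbits,
with their dimensions and closure relations
(\cite[Theorems 6.2 and 7.5]{PWZ11}). Those theorems are much deeper than the
rest of the argument. They need an induction over general zip data, the
Lang--Steinberg theorem and a twisted Bruhat order.

The purpose of this note is to remove them from the proof. The obstacle to a
direct approach is that the orbit maps of $E$ can be inseparable, so that their
differentials do not give the dimensions of the orbits. We look instead at the
tangent space of the orbit itself. It contains a translate of $\Lie(P)$, and
the other directions that we need come from translates of root subgroups lying
entirely in the orbit. This shows at once that $E\cdot1$ is open and that
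$E\cdot s_\alpha$ has codimension at most one
(Proposition \ref{prop-orbits}). Next, an equation of a boundary divisor
restricts to a character of $T$. If the divisor contained no $s_\alpha$, the
pairings of this character with the simple coroots would be divisible by all
powers of $q$, and the equation would be a unit
(Proposition \ref{prop-divisors}). Frames, the Bruhat order and the structure
theorem for $L_\varphi$ play no role. Apart from the basic theory of reductive
groups, we quote only the classical facts listed in \S\ref{sec-remind}.

Several ingredients are taken from earlier work, and are proved again here.
The strategy of testing sections along curves through the boundary is that of
\cite[\S3.2]{Kos19} and \cite[\S3]{IK}. The curves, their factorization and
the expansion into weights (Lemmas \ref{lem-curve} and \ref{lem-BK}) are due
to Imai--Koskivirta. The case $w=1$ of Lemma \ref{lem-root}, for a simple
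root, is implicit in \cite[Proposition 3.1.4]{IK}; our observation is that the
same manipulation also gives the dimensions needed in $(*)$. The differential
of the orbit map is used in \cite{PWZ11} and \cite[\S1.4]{Kos18}. Units and
Picard groups were applied to the open orbit by Koskivirta--Wedhorn
(\cite{KW}); see also \cite{Kos24}, where the classification is an input.

\section{Vector bundles on the stack of $G$-zips}

\subsection{Notation}\label{sec-notation}

Our conventions are those of \cite{IK}. We write $p$ for the characteristic of
$k$, and $\varphi\colon G_k\to G_k$ for the $q$-th power Frobenius
homomorphism. It is bijective on $k$-points and its differential is zero.
Elements of varieties are $k$-points. Fix a maximal torus $T$ and a Borel
subgroup $B\supset T$, both defined over $\FF_q$.

\begin{itemize}
\item $\Phi\supset\Phi_+\supset\Delta$ are the sets of roots, positive roots
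and simple roots, the roots of $B$ being the \emph{negative} ones. The root
subgroup of $\beta\in\Phi$ is $U_\beta$.

\item The Frobenius $\sigma\in\operatorname{Gal}(k/\FF_q)$ acts with finite
order on $X^*(T)$ and $X_*(T)$, and preserves $\Phi_+$ and $\Delta$. We have
$\varphi(U_\beta)=U_{\sigma(\beta)}$, and
$\varphi\circ\delta=q\sigma(\delta)$ for $\delta\in X_*(T)$.

\item $\wp\colon T\to T$ is the homomorphism $a\mapsto a\varphi(a)^{-1}$. The
induced map $\wp_*=1-q\sigma$ on $X_*(T)_\QQ$ is invertible, so $\wp$ is
surjective. The transpose of $\wp_*$ is denoted by $\wp^*$.

\item For $\beta\in\Delta$, we fix isomorphisms
$u_{\pm\beta}\colon\GG_{\mathrm a}\to U_{\pm\beta}$ obtained by restricting a
homomorphism $\phi_\beta\colon\SL_{2,k}\to G_k$ to the upper and lower
unipotent matrices, where
$\phi_\beta(\operatorname{diag}(t,t^{-1}))=\beta^\vee(t)$. We take them
compatible with Frobenius:
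\begin{equation}\label{eq-pinning}
\varphi(u_\beta(c))=u_{\sigma(\beta)}(c^q)\qquad(\beta\in\Delta,\ c\in k).
\end{equation}

\item $s_\beta=\phi_\beta\left(\begin{smallmatrix}0&1\\-1&0
\end{smallmatrix}\right)$ represents the reflection attached to
$\beta\in\Delta$. It permutes $\Phi_+\setminus\{\beta\}$.
\end{itemize}

To achieve \eqref{eq-pinning} on a $\sigma$-orbit with $d$ elements, choose
one $u_\beta$ over $\FF_{q^d}$ and take its Galois conjugates. This
normalization is used tacitly in the proof of \cite[Proposition 3.1.4]{IK}.
Another choice would only rescale the entries of the tuple $\ba_\alpha$ in
Theorem 1.

\subsection{The stack of $G$-zips}

Conjugating $\mu$ does not change the stack up to isomorphism, so we assume as
in \cite{IK} that $\mu$ is a dominant cocharacter of $T$. Let $L$ be its
centralizer and $\Phi_L$ the root system of $L$. Put $I=\Delta\cap\Phi_L$ and
$\Delta^P=\Delta\setminus I$. Let $P\supset B$ and $P^+$ be the opposite
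parabolics with common Levi subgroup $L$. Then $Q=\varphi(P^+)$ is a parabolic
with Levi subgroup $M=\varphi(L)$. For $\beta\in\Phi_+\setminus\Phi_L$, the
unipotent radicals of $P$ and $Q$ satisfy
\begin{equation}\label{eq-radicals}
U_{-\beta}\subset\Ru(P),\qquad\varphi(U_\beta)\subset\Ru(Q).
\end{equation}
Denoting the projections $P\to L$ and $Q\to M$ by a bar, we define the zip
group
\[
E=\{(x,y)\in P\times Q\mid\varphi(\bar x)=\bar y\}.
\]
Its first projection has kernel $1\times\Ru(Q)$ and a section
$x\mapsto(x,\varphi(\bar x))$. Thus $E\simeq\Ru(Q)\rtimes P$ is smooth and
connected. It acts on $G_k$ by $(x,y)\cdot g=xgy^{-1}$, and
$\GZip^\mu=[E\backslash G_k]$.

Let $\Rep(P)$ be the category of finite-dimensional algebraic representations
of $P$. An object $(V,\rho)$ is a representation of $E$ through the first
projection, and so defines a vector bundle $\Vcal(\rho)$ on $\GZip^\mu$. Its
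global sections are the morphisms $F\colon G_k\to V$ which are equivariant,
that is,
\[
F(xgy^{-1})=\rho(x)F(g)\qquad\text{for }(x,y)\in E.
\]
The stabilizer scheme $L_\varphi\subset E$ of $1$ need not be reduced, and
$V^{L_\varphi}$ means the invariants under this group scheme.

\subsection{Reminders about algebraic groups}\label{sec-remind}

Let $H$ be a smooth connected affine algebraic group over $k$.
\begin{itemize}
\item[(A)] If $H$ acts on a variety, the orbit of a point $x$, with its
reduced structure, is smooth and locally closed. The orbit map identifies it
with the fppf quotient of $H$ by the stabilizer scheme of $x$
(\cite[II, \S5, no.~3 and III, \S3, no.~5]{DG}).
\item[(B)] A nowhere vanishing regular function on $H$ with value $1$ at the
identity is a character (\cite{Ros}).
\item[(C)] The Picard group of $H$ is finite (\cite{FI}). In particular, every
prime divisor of $H$ is the zero set of a regular function.
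\item[(D)] If $H$ is reductive, a character of a maximal torus extends to $H$
if and only if it is orthogonal to the simple coroots (\cite[II.1.18]{Jan}).
\end{itemize}

\section{The space of global sections}

\subsection{Root subgroups and $E$-orbits}

In this subsection, $w$ is either $1$ or $s_\alpha$ with $\alpha\in\Delta^P$.
Consider the permutation $\tau=\sigma^{-1}\circ w^{-1}$ of $\Phi$. It maps
$\Phi_L\cap\Phi_+$ into $\Phi_+$.

\begin{lemma}\label{lem-root}
Let $\beta\in\Phi_+\setminus\Phi_L$ be such that $w^{-1}(\beta)\in\Phi_+$.
Then $U_\beta w\subset E\cdot w$.

More precisely, let $m\geq1$ be minimal with $\tau^m(\beta)\notin\Phi_L$. For
$g_0\in U_\beta$, define $g_i=\varphi^{-1}(w^{-1}g_{i-1}w)$ recursively. Then
$g_0w=(x,y)\cdot w$ for some $(x,y)\in E$ with
$x=g_1^{-1}\cdots g_{m-1}^{-1}$.
\end{lemma}

\begin{proof}
The integer $m$ exists because $\tau$ has finite order and
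$\beta\notin\Phi_L$. We have $g_i\in U_{\tau^i(\beta)}$ and
$g_{i-1}w=w\varphi(g_i)$. The root $\tau(\beta)$ is positive by assumption.
Since $\tau^i(\beta)\in\Phi_L$ for $1\leq i<m$, it follows by induction that
$\tau^m(\beta)$ is positive. Hence $g_1,\dots,g_{m-1}\in L$, and
$\varphi(g_m)\in\Ru(Q)$ by \eqref{eq-radicals}. So $E$ contains
\[
e_i=(g_i,\varphi(g_i))\quad(1\leq i<m),\qquad e_m=(1,\varphi(g_m)).
\]
For $i<m$ the element $e_i$ sends $g_{i-1}w$ to $g_iw$, and $e_m$ sends
$g_{m-1}w$ to $w$. Take $(x,y)=e_1^{-1}\cdots e_m^{-1}$.
\end{proof}

\begin{proposition}\label{prop-orbits}
The orbit $U_\mu:=E\cdot1$ is open in $G_k$. For $\alpha\in\Delta^P$, the
orbit $E\cdot s_\alpha$ has codimension at most one.
\end{proposition}

\begin{proof}
By (A), the reduced subvariety $X=(E\cdot w)w^{-1}$ is smooth, so its
dimension is that of its tangent space $\mathfrak x\subset\Lie(G_k)$ at $1$.
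Consider the morphism
\[
P\to X;\quad x\mapsto x\,w\,\varphi(\bar x)^{-1}w^{-1}.
\]
As $d\varphi=0$, its differential at $1$ is the inclusion of $\Lie(P)$. Hence
$\Lie(P)\subset\mathfrak x$. A complement of $\Lie(P)$ in $\Lie(G_k)$ is
spanned by the lines $\Lie(U_\beta)$ with $\beta\in\Phi_+\setminus\Phi_L$. If
$w^{-1}(\beta)$ is positive, then $U_\beta\subset X$ by Lemma \ref{lem-root},
and so $\Lie(U_\beta)\subset\mathfrak x$. This covers all these roots when
$w=1$, and all except $\alpha$ when $w=s_\alpha$.
\end{proof}

\subsection{Curves in the $\mu$-ordinary locus}\label{sec-curves}

Following \cite{IK}, we attach to $\alpha\in\Delta^P$ the rational cocharacter
$\delta_\alpha=\wp_*^{-1}(\alpha^\vee)$, the least integer $m_\alpha\geq1$
with $\sigma^{-m_\alpha}(\alpha)\notin I$, and the $m_\alpha$-tuples
\begin{gather*}
\Xi_\alpha=(-\alpha,\sigma^{-1}(\alpha),\dots,\sigma^{-(m_\alpha-1)}(\alpha)),
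\qquad\ba_\alpha=(-1,\dots,-1),\\
\br_\alpha=\Bigl(r_\alpha,-\frac{r_\alpha}{q},\dots,
-\frac{r_\alpha}{q^{m_\alpha-1}}\Bigr),
\qquad\text{where }r_\alpha=1-\langle\alpha,\delta_\alpha\rangle .
\end{gather*}

Fractional powers are understood as follows. We fix an integer $N\geq1$
clearing the finitely many denominators which occur, and write $t=z^N$ with
$z\in k^\times$. Then $t^r$ stands for $z^{Nr}$, and $\delta(t)$ stands for
$(N\delta)(z)$. A Laurent polynomial in $z$ is \emph{regular at $0$} if it has
no term of negative degree. For a Laurent polynomial in $t$, this has its usual
meaning.

Define a curve $\gamma_\alpha\colon\mathbb A^1\to G_k$ with
$\gamma_\alpha(0)=s_\alpha$, and elements $x_\alpha(t)\in P$ for $t\neq0$, by
\[
\gamma_\alpha(t)=\phi_\alpha\begin{pmatrix}t&1\\-1&0\end{pmatrix},\qquad
x_\alpha(t)=\delta_\alpha(t)\,u_{-\alpha}(-t^{-r_\alpha})
\prod_{i=1}^{m_\alpha-1}u_{\sigma^{-i}(\alpha)}(-t^{r_\alpha/q^i}),
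\]
where $i$ increases from left to right.

\begin{lemma}\label{lem-curve}
For $t\neq0$, there is $y\in Q$ with $(x_\alpha(t),y)\in E$ and
$\gamma_\alpha(t)=x_\alpha(t)y^{-1}$. In particular
$\gamma_\alpha(t)\in U_\mu$.
\end{lemma}

\begin{proof}
Put $a=\delta_\alpha(t)$, so that $\alpha^\vee(t)=a\varphi(a)^{-1}$ and
$\alpha(a)=t^{1-r_\alpha}$. Multiplying matrices in $\SL_2$, and then moving
$a$ to the left, we get
\[
\gamma_\alpha(t)=u_{-\alpha}(-t^{-1})\,u_\alpha(t)\,\alpha^\vee(t)
=a\,u_{-\alpha}(-t^{-r_\alpha})\,u_\alpha(t^{r_\alpha})\,\varphi(a)^{-1}.
\]
Thus $\gamma_\alpha(t)$ is the image of $g_0=u_\alpha(t^{r_\alpha})$ under the
pair $(a\,u_{-\alpha}(-t^{-r_\alpha}),\varphi(a))$, which lies in $E$ by
\eqref{eq-radicals}. Now apply Lemma \ref{lem-root} to $g_0$ with $w=1$. Here
$m=m_\alpha$, and $g_i=u_{\sigma^{-i}(\alpha)}(t^{r_\alpha/q^i})$ for
$i<m_\alpha$ by \eqref{eq-pinning}.
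\end{proof}

\subsection{Boundary divisors}

\begin{proposition}\label{prop-divisors}
Every prime divisor $D\subset G_k$ disjoint from $U_\mu$ is the closure of
$E\cdot s_\alpha$ for some $\alpha\in\Delta^P$.
\end{proposition}

\begin{proof}
Being an irreducible component of $G_k\setminus U_\mu$, the divisor $D$ is
stable under the connected group $E$. By Proposition \ref{prop-orbits}, it is
enough to show that $s_\alpha\in D$ for some $\alpha\in\Delta^P$. Suppose that
this fails.

By (C), $D$ is the zero set of a regular function $h$ with $h(1)=1$. By (B),
the function $e\mapsto h(e\cdot1)$ is a character of $E\simeq\Ru(Q)\rtimes P$.
So there is a character $\lambda$ of $P$ such that
\[
h(xy^{-1})=\lambda(x)\qquad\text{for }(x,y)\in E.
\]
Since $T=\wp(T)\subset U_\mu$, the restriction $\chi=h|_T$ is also a
character, and $\lambda|_T=\chi\circ\wp$. For $\beta\in\Delta$, put
$n_\beta=\langle\chi,\beta^\vee\rangle\in\ZZ$.

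If $\beta\in I$, then
$0=\langle\lambda,\beta^\vee\rangle=n_\beta-qn_{\sigma(\beta)}$. If
$\beta\in\Delta^P$, then Lemma \ref{lem-curve} gives
\[
h(\gamma_\beta(t))=\lambda(x_\beta(t))=\lambda(\delta_\beta(t))
=\chi(\beta^\vee(t))=t^{n_\beta}\qquad(t\neq0),
\]
and $n_\beta=0$ because $h(s_\beta)\neq0$. Thus every $n_\beta$ equals $0$ or
$qn_{\sigma(\beta)}$. These integers are therefore divisible by all powers of
$q$, so they vanish.

By (D), $\chi$ extends to a character of $G_k$. Dividing $h$ by this
character, we may assume that $\chi$ is trivial. Then $\lambda$ is trivial on
$T$, hence on $P$. So $h=1$ on the dense subset $U_\mu$, which contradicts
$D\neq\emptyset$.
\end{proof}

\subsection{Brylinski--Kostant filtration}\label{sec-BK}

We recall the subspaces introduced in \cite[\S3.3]{IK}, which generalize the
filtration of \cite[\S3.3]{XZ}. Let $(V,\rho)\in\Rep(P)$, with weight spaces
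$V_\chi$ and projections $\pr_\chi\colon V\to V_\chi$. For
$\beta\in\pm\Delta$ with $U_\beta\subset P$, write
$\rho(u_\beta(c))=\sum_{j\geq0}c^jE_\beta^{(j)}$, and set $E_\beta^{(j)}=0$
for $j<0$. Conjugating by $T$ shows that
$E^{(j)}_\beta(V_\nu)\subset V_{\nu+j\beta}$.

Take a tuple $\Xi=(\alpha_1,\dots,\alpha_m)$ of such roots, together with
$\ba\in(k^\times)^m$, $\br\in\QQ^m$ and $\delta\in X_*(T)_\QQ$. For
$\bj\in\ZZ^m$, write $\bj\cdot\br=\sum j_ir_i$ and
$\bj\cdot\Xi=\sum j_i\alpha_i$. Put
\[
(\ZZ^m)_\br=\{\bj\in\ZZ^m\mid\bj\cdot\br=0\},\qquad
\Lambda_{\Xi,\br}=\{\bj\cdot\Xi\mid\bj\in(\ZZ^m)_\br\}.
\]
Cosets of these subgroups in $\ZZ^m$ and $X^*(T)$ are written $[\bj]$ and
$[\nu]$. Both $[\bj]\cdot\br\in\QQ$ and
$[\nu]+[\bj]\cdot\Xi\in X^*(T)/\Lambda_{\Xi,\br}$ are well defined. Let
$V_{[\nu]}$ be the sum of the weight spaces with weight in $[\nu]$, and set
\begin{gather*}
A_{\chi,[\bj]}=\sum_{\bj\in[\bj]}a_1^{j_1}\cdots a_m^{j_m}\,
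\pr_\chi\circ E^{(j_1)}_{\alpha_1}\circ\dots\circ E^{(j_m)}_{\alpha_m},\\
\Fil_\delta^{\Xi,\ba,\br}V_{[\nu]}=\bigcap_{[\bj]}\
\bigcap_{\substack{\chi\in[\nu]+[\bj]\cdot\Xi\\
{[\bj]}\cdot\br>\langle\chi,\delta\rangle}}
\Ker\bigl(A_{\chi,[\bj]}\colon V_{[\nu]}\to V_\chi\bigr).
\end{gather*}

\begin{lemma}\label{lem-BK}
A vector $f\in V$ lies in $\bigoplus_{[\nu]}\Fil_\delta^{\Xi,\ba,\br}V_{[\nu]}$
if and only if
\[
\rho\bigl(\delta(t)\,u_{\alpha_1}(a_1t^{-r_1})\cdots
u_{\alpha_m}(a_mt^{-r_m})\bigr)f
\]
is regular at $0$.
\end{lemma}

\begin{proof}
The component of this expression in $V_\chi$ is
$\sum_{[\bj]}t^{\langle\chi,\delta\rangle-[\bj]\cdot\br}A_{\chi,[\bj]}(f)$,
and different cosets $[\bj]$ give different exponents. So regularity means
that $A_{\chi,[\bj]}(f)=0$ whenever
$[\bj]\cdot\br>\langle\chi,\delta\rangle$. The map $A_{\chi,[\bj]}$ kills
every $V_{[\nu]}$ except possibly the one with
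$\chi\in[\nu]+[\bj]\cdot\Xi$. Hence each equation concerns a single component
of $f$, and the equations for the component in $V_{[\nu]}$ are those defining
$\Fil_\delta^{\Xi,\ba,\br}V_{[\nu]}$.
\end{proof}

\subsection{Main result}

\begin{theorem}\label{thm-main}
For $(V,\rho)\in\Rep(P)$, evaluation at $1$ identifies
$H^0(\GZip^\mu,\Vcal(\rho))$ with
\[
V^{L_\varphi}\cap\bigcap_{\alpha\in\Delta^P}\
\bigoplus_{[\nu]\in X^*(T)/\Lambda_{\Xi_\alpha,\br_\alpha}}
\Fil^{\Xi_\alpha,\ba_\alpha,\br_\alpha}_{\delta_\alpha}V_{[\nu]}.
\]
\end{theorem}

\begin{proof}
An equivariant morphism $U_\mu\to V$ is determined by its value at $1$, which
lies in $V^{L_\varphi}$. Conversely, for $f\in V^{L_\varphi}$ the map
$(x,y)\mapsto\rho(x)f$ on $E$ descends by (A) to an equivariant morphism
$\tilde f\colon U_\mu=E/L_\varphi\to V$. Since $U_\mu$ is open and dense, an
extension of $\tilde f$ to $G_k$ is unique and equivariant when it exists.
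Lemma \ref{lem-curve} gives
\[
\tilde f(\gamma_\alpha(t))=\rho(x_\alpha(t))f\qquad(t\neq0),
\]
and the right hand side is the expression of Lemma \ref{lem-BK} for the data
$\Xi_\alpha,\ba_\alpha,\br_\alpha,\delta_\alpha$. So we have to show that
$\tilde f$ extends to $G_k$ if and only if $\tilde f\circ\gamma_\alpha$ is
regular at $0$ for all $\alpha\in\Delta^P$.

This condition is clearly necessary. Suppose now that $\tilde f$ does not
extend. As $G_k$ is normal, some coordinate $c$ of $\tilde f$ has a pole along
a prime divisor $D$, which must be disjoint from $U_\mu$. The rational function
$1/c$ is then defined and equal to zero at all points of a dense open subset
of $D$. By Proposition \ref{prop-divisors}, this subset contains a point
$xs_\alpha y^{-1}$ with $(x,y)\in E$ and $\alpha\in\Delta^P$. It follows that
$c(x\gamma_\alpha(t)y^{-1})$ has a pole at $t=0$. This function is a
coordinate of $\rho(x)\tilde f(\gamma_\alpha(t))$, so
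$\tilde f\circ\gamma_\alpha$ is not regular at $0$.
\end{proof}

For $\nu\in X^*(T)$ and $\eta\in X^*(T)_\QQ$, let $\Fil^P_\eta V_\nu$ be the
subspace of $V_\nu$ killed by $E^{(j)}_{-\alpha}$ for all $\alpha\in\Delta^P$
and all $j>\langle\eta,\alpha^\vee\rangle$.

\begin{corollary}\label{cor-Fq}
If $P$ is defined over $\FF_q$, then every $(V,\rho)\in\Rep(P)$ satisfies
\[
H^0(\GZip^\mu,\Vcal(\rho))=V^{L(\FF_q)}\cap
\bigoplus_{\nu\in X^*(T)}\Fil^P_{(\wp^*)^{-1}(\nu)}V_\nu .
\]
\end{corollary}

\begin{proof}
Here $Q=P^+$, so $P\cap Q=L$ as schemes and $L_\varphi$ is the fixed scheme of
$\varphi$ in $L$. It is reduced because $d\varphi=0$, hence equal to
$L(\FF_q)$.

Let $\alpha\in\Delta^P$. Since $\sigma(I)=I$, we have $m_\alpha=1$. As $\wp_*$
is congruent to the identity modulo $p$, the cocharacter $\delta_\alpha$ is
$p$-integral and congruent to $\alpha^\vee$. Thus $r_\alpha\equiv-1\pmod p$,
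and in particular $r_\alpha\neq0$. All cosets $[\bj]$ and $[\nu]$ are
therefore singletons. For $\chi=\nu-j\alpha$, the inequality
$jr_\alpha>\langle\chi,\delta_\alpha\rangle$ reads
\[
j>\langle\nu,\delta_\alpha\rangle
=\langle(\wp^*)^{-1}(\nu),\alpha^\vee\rangle .
\]
It remains to take the intersection over $\alpha$ in Theorem \ref{thm-main},
one weight space at a time.
\end{proof}

\section{An example}

We illustrate the two propositions with the unitary group of
\cite[\S6.3]{IK}. There $G_k=\GL_{3,k}$, the Frobenius $\sigma$ exchanges the
simple roots $\beta=(1,-1,0)$ and $\alpha=(0,1,-1)$, and $I=\{\beta\}$. The
differential of the orbit map $E\to U_\mu$ at the identity has image
$\Lie(P)+\Lie(\Ru(Q))$, which does not contain $\Lie(U_\alpha)$.
Lemma \ref{lem-root} supplies this direction: an element of $E$ moves
$u_\alpha(c)$ to $u_\beta(c^{1/q})\in\Ru(Q)$, and a second one moves it
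to $1$.

The equation of the boundary given in \cite[Lemma 6.3.1]{IK} is
\[
h=x_{11}^q(x_{11}x_{22}-x_{12}x_{21})-x_{21}^q(x_{11}x_{23}-x_{21}x_{13}).
\]
Its restriction to $T$ is the character $(q+1,1,0)$. So $n_\alpha=1$ and
$n_\beta=q=qn_{\sigma(\beta)}$, while $h(\gamma_\alpha(t))=t=t^{n_\alpha}$.
These are the two relations used in the proof of
Proposition \ref{prop-divisors}.

\begin{thebibliography}{PWZ15}

\bibitem[DG70]{DG}
M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and
North-Holland, 1970.

\bibitem[FI73]{FI}
R.~Fossum and B.~Iversen, \emph{On Picard groups of algebraic fibre spaces},
J. Pure Appl. Algebra \textbf{3} (1973), 269--280.

\bibitem[GIK22]{GIK}
W.~Goldring, N.~Imai and J.-S.~Koskivirta, \emph{Weights of mod $p$
automorphic forms and partial Hasse invariants}, arXiv:2211.16207.

\bibitem[IK21]{IK}
N.~Imai and J.-S.~Koskivirta, \emph{Automorphic vector bundles on the stack of
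$G$-zips}, Forum Math. Sigma \textbf{9} (2021), e37, arXiv:2008.02525.

\bibitem[Jan03]{Jan}
J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition,
Amer. Math. Soc., 2003.

\bibitem[Kos18]{Kos18}
J.-S.~Koskivirta, \emph{Normalization of closed Ekedahl--Oort strata}, Canad.
Math. Bull. \textbf{61} (2018), arXiv:1703.05197.

\bibitem[Kos19]{Kos19}
J.-S.~Koskivirta, \emph{Automorphic forms on the stack of $G$-zips}, Results
Math. \textbf{74} (2019), arXiv:1810.05255.

\bibitem[Kos24]{Kos24}
J.-S.~Koskivirta, \emph{The stack of $G$-zips is a Mori dream space},
arXiv:2402.09852.

\bibitem[KW18]{KW}
J.-S.~Koskivirta and T.~Wedhorn, \emph{Generalized $\mu$-ordinary Hasse
invariants}, J. Algebra \textbf{502} (2018), 98--119.

\bibitem[MW04]{MW}
B.~Moonen and T.~Wedhorn, \emph{Discrete invariants of varieties in positive
characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903.

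\bibitem[PWZ11]{PWZ11}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{Algebraic zip data}, Doc. Math.
\textbf{16} (2011), 253--300.

\bibitem[PWZ15]{PWZ15}
R.~Pink, T.~Wedhorn and P.~Ziegler, \emph{$F$-zips with additional structure},
Pacific J. Math. \textbf{274} (2015), 183--236.

\bibitem[Ros61]{Ros}
M.~Rosenlicht, \emph{Toroidal algebraic groups}, Proc. Amer. Math. Soc.
\textbf{12} (1961), 984--988.

\bibitem[XZ18]{XZ}
L.~Xiao and X.~Zhu, \emph{On vector-valued twisted conjugate invariant
functions on a group}, arXiv:1802.05299.

\bibitem[Zha18]{Zha}
C.~Zhang, \emph{Ekedahl--Oort strata for good reductions of Shimura varieties
of Hodge type}, Canad. J. Math. \textbf{70} (2018), 451--480.

\end{thebibliography}

\end{document}
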